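\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\aV}{V_{\mathrm{add}}}
\newcommand{\sol}{\operatorname{sol}}

\title{Extending Nearly Complete 1-Planar Drawings by Packing Routes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing is 1-planar if none of its edges is crossed more than once. Suppose that a connected subgraph $H$ of an $n$-vertex graph $G$ has been drawn in this way, and that we wish to draw the rest of $G$ without losing 1-planarity. Eiben, Ganian, Hamm, Klute and N\"ollenburg [MFCS 2020] proved that this problem is solvable in polynomial time if $G$ and $H$ differ by a fixed number $\kappa$ of vertex and edge deletions.

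We give a short, self-contained proof of their theorem. It restricts every missing edge to polynomially many curves and chooses among these with a single recurrence, which treats all missing vertices at once. The running time also improves, from $n^{\bigoh(\kappa^{28})}$ to $n^{\bigoh(\kappa)}$.
\end{abstract}

\section{Introduction}

A graph often has to be drawn around a part whose layout is already settled, for instance when a network grows after it has been displayed. This leads to drawing extension problems: we receive a graph $G$ together with a drawing $\cH$ of a subgraph $H$, and have to complete $\cH$ to a drawing of $G$ of a prescribed kind. For planar drawings, Angelini et al.~\cite{Angelini} solved this problem in linear time. For \emph{1-planar} drawings, in which an edge may be crossed once, it is NP-hard even if $H$ is a single vertex, because recognizing 1-planar graphs is NP-hard~\cite{GB,KM}.

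Eiben, Ganian, Hamm, Klute and N\"ollenburg~\cite{ICALP} therefore asked what happens when little of $G$ is missing. They showed that the problem is fixed-parameter tractable in the number of missing edges. Missing vertices are harder to handle, since each may bring linearly many edges and crossings with it. In a second paper~\cite{MFCS}, the same authors gave an $n^{\bigoh(\kappa^{28})}$-time algorithm for the case that $\kappa$ deletions of vertices and edges turn $G$ into $H$. Our contribution is a much simpler proof of that result, in the following sharper form.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex graph, let $H$ be a connected subgraph that arises from $G$ by at most $\kappa\ge1$ deletions of vertices and edges, and let $\cH$ be a 1-planar drawing of $H$. In time $n^{\bigoh(\kappa)}$, one can compute a 1-planar drawing of $G$ that extends $\cH$ or decide that none exists. In particular, the time is polynomial for every fixed $\kappa$.
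\end{theorem}

\smallskip
\noindent\textbf{Proof Techniques.}\quad
Our first step, in Section~\ref{sec:branching}, is taken from~\cite{MFCS} and reproved with a linear bound in place of a quadratic one. After branching on the drawings of $\bigoh(\kappa)$ edges, all vertices are in place, every edge that is still missing starts at one of at most $\kappa$ vertices, and these edges may be assumed not to cross each other.

From this point, the proof in~\cite{MFCS} divides the drawing into base regions, stretches and interfaces until only two vertices interact at a time. It then solves the two-vertex case by a dynamic program with ten types of records and a flow subroutine. We need none of these steps. In Section~\ref{sec:routes} we view every cell as a round disk and straighten the missing edges inside it. This leaves polynomially many candidate curves, called \emph{routes}, and we only have to find as many compatible routes as possible.

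Section~\ref{sec:packing} solves this packing problem in an arbitrary planar graph, with no further reference to $H$ or to 1-planarity. A solution consists of at most $\kappa$ stars of routes. It therefore gives rise to a spanning tree in which every fundamental cycle has a description of $\bigoh(\kappa)$ items and interferes with only $\bigoh(\kappa)$ routes of the solution. We list all such descriptions and run a dynamic program over them.

\smallskip
\noindent\textbf{Related Work.}\quad
We know of no other proof of the theorem of~\cite{MFCS}. Chekan, Ganian and Korchemna~\cite{CGK}, who recently studied upward planar drawings under the same parameter, refer to~\cite{MFCS} for the 1-planar case and list its fixed-parameter tractability as open.

The closest relative of our packing problem is the independent set problem for curves attached to the boundary of a disk (outerstring graphs). Keil, Mitchell, Pradhan and Vatshelle~\cite{KMPV} solved it by dynamic programming, in time polynomial in the size of a polygonal representation. Bose et al.~\cite{Bose} applied that algorithm to boundary labeling after discretizing the candidate curves, and our overall plan is of the same kind. Our curves differ in that they start at several points and may share their other ends. Enumerating the possible separators of an unknown solution is an idea used by Adamaszek and Wiese~\cite{AW} and by Marx and Pilipczuk~\cite{MP}. Splitting a triangulation along fundamental cycles goes back to Lipton and Tarjan~\cite{LT}, and the recursion we use is the familiar one behind the treewidth bound for planar graphs of small radius~\cite{RS,Eppstein}. We borrow these ideas, but our proof invokes none of these results.

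\section{Preliminaries}\label{sec:prelims}

\noindent\textbf{Graphs and Drawings.}\quad
Graphs are finite and simple. As in~\cite{MFCS}, all drawings are \emph{good}: edges are simple curves with no vertex in their interior, two edges have at most one common point (a shared end or a proper crossing), and every crossing involves only two edges. The \emph{planarization} of a drawing is the plane graph obtained by making each crossing a vertex. Its faces are the \emph{cells} of the drawing. A drawing of a connected graph is represented by its planarization, its outer cell and its \emph{rotation system}, which lists the cyclic order of the edges around each vertex of the planarization. Drawings with the same representation are identified.

Besides the Jordan curve theorem, we use the following textbook facts~\cite{Diestel,MT}.
\begin{enumerate}
\item[(P1)] A planar graph on $p$ vertices has at most $3p$ edges, and at most $2p-4$ if it is bipartite and $p\ge3$. A 1-planar graph is a union of two planar graphs, so it has at most $6p$ edges.
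\item[(P2)] A rotation system of a connected graph describes an embedding in the sphere if and only if it satisfies Euler's formula. Every face is then an open disk bounded by one closed walk.
\item[(P3)] Every plane graph on at least three vertices can be \emph{triangulated}: one can add edges so that it becomes connected and every face is bounded by a triangle.
\item[(P4)] If $T$ is a spanning tree of a connected plane graph, then the duals of the edges outside $T$ form a spanning tree $T^*$ of the dual graph.
\end{enumerate}
For an edge $e$ outside a spanning tree $T$, the \emph{fundamental cycle} $C_e$ is the unique cycle in $T+e$.

\medskip
\noindent\textbf{Extending 1-Planar Drawings.}\quad
A drawing of a supergraph of $H$ is an \emph{extension} of $\cH$ if its restriction to $H$ is $\cH$. We study the following problem.

\begin{mdframed}
\textsc{1-Planar Drawing Extension}\\
\emph{Instance:} Graphs $H\subseteq G$, where $H$ is connected and comes with a 1-planar drawing $\cH$.\\
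\emph{Task:} Output a \emph{solution}, that is, a 1-planar drawing of $G$ extending $\cH$, if one exists.
\end{mdframed}

We ignore the outer cell and draw on the sphere. This loses nothing, because in the end we can choose as the outer cell any cell that lies within the outer cell of $\cH$.

The vertices in $\aV=V(G)\setminus V(H)$ and the edges in $E(G)\setminus E(H)$ are called \emph{added}. Under the hypothesis of Theorem~\ref{thm:main}, we have $|\aV|\le\kappa$, and at most $\kappa$ added edges have both ends in $H$. A \emph{spoke} is an edge of $G$ between $\aV$ and $V(H)$.

\section{Initial Branching}\label{sec:branching}

In this section we draw everything except for a set of spokes that do not cross each other. A few edges can be handled by brute force.

\begin{observation}\label{obs:list}
If $H\subseteq H'\subseteq G$, where $H'$ is connected and has $m$ more edges than $H$, then all 1-planar extensions of $\cH$ to $H'$ can be listed in time $n^{\bigoh(m+1)}$.
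\end{observation}

\begin{proof}
An extension is determined by the following data for each of the $m$ edges: the edge it crosses (if any), the rotation at that crossing, and its position in the rotations at its two ends. We try all $n^{\bigoh(m)}$ choices. We keep those in which no edge is crossed twice, no adjacent edges cross, and the planarization satisfies Euler's formula.
\end{proof}

From now on we assume that $G$ is connected. Indeed, a component that does not contain $H$ has at most $\kappa$ vertices, and if it is 1-planar, then it can be drawn inside any cell. We reject if it has more than $6\kappa$ edges. Otherwise we search for a 1-planar drawing of it with Observation~\ref{obs:list}, starting from one of its vertices.

\begin{lemma}\label{lem:few}
Every solution has at most $2\kappa$ crossings between two spokes.
\end{lemma}

\begin{proof}
Suppose there are $s\ge1$ such crossings. In the planarization of the solution, contract the connected subgraph that represents $H$ to a vertex $h$. Two crossing spokes have no common end and no further crossing. Hence each of the $s$ crossings is adjacent to $h$ and to two distinct added vertices. These adjacencies form a planar bipartite graph with $3s$ edges and at most $s+\kappa+1$ vertices. By (P1), $3s\le 2(s+\kappa+1)-4$, and so $s\le2\kappa$.
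\end{proof}

A \emph{branch} is a pair $(H',\cH')$ of the following kind. The graph $H'$ is a connected spanning subgraph of $G$ that contains all edges other than spokes and has at most $11\kappa$ added edges, and $\cH'$ is a 1-planar extension of $\cH$ to $H'$. The spokes outside $H'$ are the \emph{new edges} of the branch. Following~\cite{MFCS}, we call a 1-planar extension of $\cH'$ to $G$ \emph{untangled} if no two new edges cross in it. Every such extension is a solution.

\begin{corollary}\label{cor:branch}
All branches can be listed in time $n^{\bigoh(\kappa)}$, and every solution is an untangled extension of $\cH'$ for some branch $(H',\cH')$.
\end{corollary}

\begin{proof}
There are $n^{\bigoh(\kappa)}$ choices for $H'$, and Observation~\ref{obs:list} applies to each. Given a solution $\cG$, let $H'$ consist of $H$, the added vertices, and
\begin{itemize}
\item the added edges that are not spokes, of which there are at most $\kappa$ within $V(H)$ and, by (P1), at most $6|\aV|$ within $\aV$;
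\item the at most $4\kappa$ spokes that cross another spoke in $\cG$; and
\item one spoke at each added vertex that has a spoke.
\end{itemize}
Each added vertex and each added edge within $V(H)$ requires a deletion of its own, so the first item contributes at most $6\kappa$ edges, and the total is at most $11\kappa$. The ends of an omitted spoke are joined by a path through a spoke of the third item and $H$. Since $G$ is connected, so is $H'$. Let $\cH'$ be the restriction of $\cG$ to $H'$. By the second item, $\cG$ is untangled.
\end{proof}

\section{Routes}\label{sec:routes}

Fix a branch $(H',\cH')$ that has at least one new edge. Our next goal is a polynomial list of curves that suffices for drawing the new edges.

Take the planarization of $\cH'$, and subdivide every edge of $H'$ that is uncrossed in $\cH'$ by a vertex, its \emph{gate}. The resulting plane graph $K$ is connected and has $\bigoh(n)$ edges. By (P2), we can fix for each face $f$ of $K$ a continuous map from the closed unit disk that sends the open disk homeomorphically onto $f$ and sends the circle once along the boundary walk of $f$. The points of the circle that are sent to vertices of $K$ are the \emph{corners} of $f$. A vertex thus has one corner for each angle between consecutive edges around it. In particular, a gate has two corners, one on each side of its edge, and they may belong to the same face. A \emph{chord} is the image of the straight segment between two corners of one face.

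\begin{definition}\label{def:route}
A \emph{route} for a new edge $xv$ is a simple curve from $x$ to $v$ that consists of
\begin{itemize}
\item one chord, or
\item two chords joined at a gate, such that they use different corners of the gate and the edge of the gate is incident with neither $x$ nor $v$.
\end{itemize}
Two distinct routes \emph{conflict} if they have the same two ends or a common interior point. A set of routes is a \emph{packing} if no two of its members conflict.
\end{definition}

There are $\bigoh(n^3)$ routes, and a packing contains at most one route for each new edge.

\begin{lemma}\label{lem:routes}
The drawing $\cH'$ has an untangled extension to $G$ if and only if some packing contains a route for every new edge. Adding any such packing to $\cH'$ yields an untangled extension.
\end{lemma}

\begin{proof}
The routes of a packing have disjoint interiors, which avoid $V(G)$. The interior of a route meets $\cH'$ in at most one point. This point is a gate, where the route properly crosses a non-adjacent edge that is uncrossed in $\cH'$. Such an edge has only one gate, so it is crossed by at most one route of the packing. Hence a packing with a route for every new edge gives a good, 1-planar and untangled drawing.

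Conversely, consider an untangled extension. If a new edge is crossed, then it is crossed by an edge of $H'$ that has no other crossing. By sliding the crossing along that edge, we may assume that it lies at the gate. Now cut the new edges at the gates. We obtain arcs with disjoint interiors, each of which joins two corners within a face of $K$. No two arcs have the same two ends, because $G$ is simple and each gate is used by at most one new edge.

Replace every arc by the chord between the same corners. If the interiors of two of these chords met, then their four corners would be distinct and would alternate around one disk. By the Jordan curve theorem the interiors of the two arcs would meet as well, which they do not. So every new edge has become a route, and these routes form a packing.
\end{proof}

Turn the union of all routes into a planar graph $A$ by placing vertices at the ends and intersection points of their chords, and subdivide every edge once to make $A$ simple. The routes are now paths in $A$, and two of them share an interior point exactly if they share an inner vertex. This graph can be computed in polynomial time: we may put the $i$-th corner of each face at the rational point $\bigl(\frac{1-i^2}{1+i^2},\frac{2i}{1+i^2}\bigr)$, and then only have to intersect straight segments. Let $X\subseteq\aV$ and $Y\subseteq V(H)$ consist of the ends of the routes. By Lemma~\ref{lem:routes}, it remains to solve the following problem with $|X|\le\kappa$.

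\begin{mdframed}
\textsc{Rooted Route Packing}\\
\emph{Instance:} A planar graph $A$, disjoint sets $X,Y\subseteq V(A)$ of \emph{roots} and \emph{tips}, and a set $\cR$ of paths in $A$, called \emph{routes}. Each route joins a root to a tip and has no inner vertex in $X\cup Y$.\\
\emph{Task:} Find a largest packing in $\cR$, where two distinct routes conflict if they have the same two ends or a common inner vertex.
\end{mdframed}

\section{Packing Routes with Few Roots}\label{sec:packing}

We now solve \textsc{Rooted Route Packing} in polynomial time for every fixed number of roots. Draw $A$ in the plane, enclose it in a new triangle $abc$, and triangulate the result. Add $a$, $b$ and $c$ to $X$, and leave $\cR$ unchanged. We keep the names $A$ and $X$, and put $k=|X|$ and $N=|V(A)|+|\cR|$.

The \emph{body} $R^\circ$ of a route $R$ is its vertex set without its root. Bodies are non-empty and connected, and conflicting routes have intersecting bodies. The bodies of two distinct routes in a packing can meet only in a common tip.

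\subsection{Cheap Cycles}

Fix an arbitrary spanning tree $T_0$ of $A$. A \emph{piece} is an edge of $A$, a path in $T_0$, or a subpath of a route. A cycle of $A$ is \emph{cheap} if it is a union of at most $5k$ pieces. There are $\bigoh(N^3)$ pieces, so all cheap cycles can be listed in time $N^{\bigoh(k)}$. The next lemma shows that this one list suffices to take any packing apart.

\begin{lemma}\label{lem:tree}
For every packing $I$ there is a spanning tree $T$ of $A$ that contains $ab$ and $ac$, such that every fundamental cycle is cheap and meets the bodies of at most $9k$ routes of $I$.
\end{lemma}

\begin{proof}
Call a vertex \emph{used} if it lies in the body of a route of $I$. We give every vertex $v\notin X$ a parent. If $v$ is used, we choose a route of $I$ through $v$ and take the next vertex on it towards its root. Otherwise we take the next vertex on the path from $v$ to $a$ in $T_0$.

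Start at any vertex and keep moving to the parent. We follow $T_0$ until we first reach a root or a used vertex. In the latter case we then follow a single route of $I$ to its root, because an inner vertex of that route lies on no other route of $I$. Thus the parent edges form a spanning forest with $k$ trees, one for each root. Call a path \emph{ascending} if each of its steps goes to the parent; a single vertex also counts. We have just seen that an ascending path is a union of at most two pieces, and that all its used vertices lie in the body of one route of $I$.

Complete the forest to a spanning tree $T$ by adding $k-1$ edges, beginning with $ab$ and $ac$. Let $e\notin T$. If the path $C_e-e$ meets one of the $k$ trees, then it meets it in a subpath, and this subpath is a union of two ascending paths. Hence $C_e$ consists of at most $2k$ ascending paths, which cover its vertices, and at most $k$ further edges. So $C_e$ is cheap.

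Moreover, the used vertices of $C_e$ are covered by the bodies of at most $2k$ routes of $I$. Let $Q$ be the set of all routes of $I$ whose body meets $C_e$. Each member of $Q$ has the same tip as one of those $2k$ routes. As $Q$ is a packing, its members are the subdivided edges of a simple planar graph on at most $2k$ tips and $k$ roots. By (P1), $|Q|\le9k$.
\end{proof}

\subsection{Dynamic Programming}

\paragraph{Records.}
For a cheap cycle $C$ and a set $Q$ of at most $9k$ routes, let
\[
W(C,Q)=\{R\in\cR : R^\circ\text{ lies strictly inside }C,\text{ and }R\text{ conflicts with no route of }Q\}.
\]
These sets of routes and the empty set are our \emph{records}. They can be listed in time $N^{\bigoh(k)}$, and $\cR=W(abc,\emptyset)$ is one of them.

\paragraph{The Recurrence.}
A \emph{split} of a non-empty record $W$ is a triple $(B,W_1,W_2)$ of pairwise disjoint subsets of $W$ such that
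\begin{itemize}
\item $B$ is a packing of at most $18k$ routes,
\item $W_1$ and $W_2$ are records different from $W$, and
\item no route in one of the three sets conflicts with a route in another.
\end{itemize}
For example, $(\emptyset,\emptyset,\emptyset)$ is always a split. We set $\sol(\emptyset)=\emptyset$ and process the other records in order of increasing size. For each record $W$, we let $\sol(W)$ be a largest set of the form
\[
B\cup\sol(W_1)\cup\sol(W_2),\qquad\text{where $(B,W_1,W_2)$ is a split of $W$.}
\]
Trying all triples takes time $N^{\bigoh(k)}$ in total. By induction, $\sol(W)$ is a packing contained in $W$.

\begin{lemma}\label{lem:dp}
The packing $\sol(\cR)$ is a largest one. Hence \textsc{Rooted Route Packing} can be solved in time $N^{\bigoh(k)}$.
\end{lemma}

\begin{proof}
Let $I$ be any packing, and let $T$ be the tree from Lemma~\ref{lem:tree}. For an edge $e$ of $A$, let $F_e$ be the set of faces inside $C_e$ if $e\notin T$, and let $F_e=\emptyset$ if $e\in T$. Let $D_e$ be the set of vertices all of whose incident faces belong to $F_e$. For $e\notin T$, these are the vertices strictly inside $C_e$. Define
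\begin{align*}
I_e&=\{R\in I : R^\circ\subseteq D_e\},\\
W_e&=\{R\in\cR : R^\circ\subseteq D_e,\text{ and }R\text{ conflicts with no route of }I\setminus I_e\}.
\end{align*}
Since $I$ is a packing, $I_e=I\cap W_e$.

We first check that $W_e$ is a record. For $e\in T$ it is empty. For $e\notin T$, let $Q_e\subseteq I\setminus I_e$ consist of the at most $9k$ routes of $I$ whose body meets $C_e$. The body of any other route of $I\setminus I_e$ is connected and therefore lies strictly outside $C_e$. Such a route cannot conflict with one whose body lies inside. Thus $W_e=W(C_e,Q_e)$.

We now prove that $|\sol(W_e)|\ge|I_e|$ for every edge $e$, by induction on $|F_e|$. This suffices: $C_{bc}$ is the outer triangle, so $I_{bc}=I$ and $W_{bc}=\cR$.

For $e\in T$ we have $I_e=\emptyset$. So let $e\notin T$, let $f$ be the face of $F_e$ incident with $e$, and let $e_1,e_2$ be the other two edges of $f$. Root the dual tree $T^*$ of (P4) at the outer face. For any edge $g\notin T$, the dual of $g$ is the only edge of $T^*$ that crosses $C_g$, so $F_g$ is the set of faces below it in $T^*$. The dual of $e$ joins $f$ to its parent, and the duals of those $e_i$ that are not in $T$ join $f$ to its children. Hence
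\[
F_e\text{ is the disjoint union of }\{f\},\ F_{e_1}\text{ and }F_{e_2}.
\]
It follows that $D_{e_1}$ and $D_{e_2}$ are disjoint subsets of $D_e$. In particular $I\setminus I_e\subseteq I\setminus I_{e_i}$, and so $W_{e_i}\subseteq W_e$ for $i=1,2$. If $W_{e_i}=W_e$ for some $i$, then also $I_{e_i}=I_e$, and we are done by induction. Otherwise put $B=I_e\setminus(I_{e_1}\cup I_{e_2})$, which is a packing contained in $W_e$. We verify that $(B,W_{e_1},W_{e_2})$ is a split of $W_e$.
\begin{itemize}
\item The sets $W_{e_1}$ and $W_{e_2}$ are disjoint and have no conflict between them, since $D_{e_1}\cap D_{e_2}=\emptyset$.
\item The sets $B$ and $W_{e_i}$ are disjoint and have no conflict between them, since $B\subseteq I\setminus I_{e_i}$.
\item Let $R\in B$ and $z\in R^\circ\subseteq D_e$. Some face incident with $z$ differs from $f$, and thus lies in $F_{e_i}$ for some $i$. Then $e_i\notin T$, and $z$ lies inside or on $C_{e_i}$. As $R^\circ$ is connected and not contained in $D_{e_i}$, it meets $C_{e_i}$. So $R\in Q_{e_i}$, which shows that $|B|\le18k$.
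\end{itemize}
The recurrence and the induction hypothesis now give
\[
|\sol(W_e)|\ \ge\ |B|+|\sol(W_{e_1})|+|\sol(W_{e_2})|\ \ge\ |B|+|I_{e_1}|+|I_{e_2}|\ =\ |I_e|.\qedhere
\]
\end{proof}

The main theorem follows by putting the three steps together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As explained in Section~\ref{sec:branching}, we may assume that $G$ is connected. List the $n^{\bigoh(\kappa)}$ branches using Corollary~\ref{cor:branch}. A branch without new edges is already a solution. For every other branch $(H',\cH')$, build the instance of \textsc{Rooted Route Packing} from Section~\ref{sec:routes}. It has $N=n^{\bigoh(1)}$ and $k\le\kappa+3$, so Lemma~\ref{lem:dp} finds a largest packing in time $n^{\bigoh(\kappa)}$. If this packing has as many routes as there are new edges, we add it to $\cH'$ and output the result, which is a solution by Lemma~\ref{lem:routes}. If no branch succeeds, then by the same lemma no branch has an untangled extension, and by Corollary~\ref{cor:branch} there is no solution. The total time is $n^{\bigoh(\kappa)}$.
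\end{proof}

\section{Concluding Remarks}

We have seen that, after $\bigoh(\kappa)$ edges have been guessed, extending a 1-planar drawing amounts to packing paths with few roots in a planar graph, and that one recurrence solves this problem for any number of roots.

Two questions raised in~\cite{MFCS} are not settled by our argument. The first is whether the problem is fixed-parameter tractable in $\kappa$; our bounds on the numbers of branches and of records are both $n^{\bigoh(\kappa)}$. The second concerns disconnected subgraphs $H$. Section~\ref{sec:packing} needs no connectivity assumption, but Lemma~\ref{lem:few} does, and so does the description of cells as disks that keeps the number of routes polynomial.

\end{document}
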